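# Instability of solitary waves in a NLDE with scalar, vector and pseudoscalar interactions at both ends of the frequency range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solitary waves of the 1+1 dimensional nonlinear Dirac equation with scalar-scalar (SS), vector-vector (VV) and repulsive pseudoscalar-pseudoscalar (PP) interactions are linearly unstable in two regimes where the Vakhitov-Kolokolov criterion is satisfied. The first is near the lower existence boundary $\omega_e$, for every nonlinearity $\kappa>1$ and all couplings off one explicit hypersurface. There the unstable eigenvalues accumulate on an explicit curve, their number grows at least as $\ln[1/(\omega-\omega_e)]$, and the growth rate stays bounded away from zero. Every three-hump VV-PP branch ends in this regime. The second is the nonrelativistic limit for $1<\kappa<2$, where we find an oscillatory instability and its leading growth rate in closed form. The two VV-PP families in which stable three-hump examples were recently found numerically are therefore unstable near both ends of their frequency range.

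## I. Introduction

The scalar model of Soler [1] and the vector model of Thirring [2] have closed-form solitary waves for any nonlinearity $\kappa$ [3]. Their stability is usually discussed through the Vakhitov-Kolokolov (VK) condition $dQ/d\omega<0$ [4]. For the nonlinear Dirac equation (NLDE), eigenvalues can collide at the origin where $dQ/d\omega$ or the energy vanishes [5]. Small-amplitude waves of the pure SS model are known to be unstable for $\kappa>2$ [6] and spectrally stable for $1<\kappa\le2$ [7], in agreement with the VK condition.

For mixed interactions the evidence is numerical. Dawson and Cooper [8] constructed the solitary waves of the SS+VV+PP model and computed their spectra at selected parameters. They report two stable three-hump VV-PP waves, at $\kappa=1.05$ and $3/2$, and find instability only for $\kappa>2$. Khare *et al.* [9] expect stability in the nonrelativistic regime up to $\kappa=2$. Lattice surveys of the VV model at positive frequency [10] and of the VV-minus-SS model [11] find real instabilities exactly where the VK condition fails, and some oscillatory ones at low frequency. The closest earlier observation is due to Alexeeva, Barashenkov and Saxena (ABS) [12], who found numerically a narrow unstable band at the existence boundary of their $\kappa=1$ model.

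Here we treat the eigenvalue problem of Ref. [8] analytically, over continuous ranges of couplings. Theorem 1 describes the unstable spectrum near the existence boundary, and also covers the generalized ABS model of Ref. [13]. Theorem 2 establishes instability in the nonrelativistic limit.

Both mechanisms have precedents. Sandstede and Scheel [14] and Nii [15] showed that eigenvalues of a pulse with a long plateau accumulate on the absolute spectrum of the plateau, under nondegeneracy hypotheses. We compute that spectrum and prove the required nondegeneracy. An embedded mode of negative energy is known to become unstable if its Fermi golden rule coefficient is nonzero [16, 17], and a Dirac equation with a point nonlinearity gives an explicit example of an instability born from an embedded eigenvalue [18]. We evaluate the coefficient for the present model. Both proofs are given in full, and no numerical spectra are used.

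Section II sets up the model, Sec. III describes the solitons, and Sec. IV verifies the VK condition. Section V proves the two theorems for general couplings and then specializes to the SS-PP and VV-PP models.

## II. Model Lagrangian

### A. Equation of motion

We use the conventions of Ref. [8], with $m=1$, $\xi=i\sigma_2$, $V=\Psi^\dagger\sigma_3\Psi$ and $W=\Psi^\dagger\sigma_1\Psi$. The square of the vector current equals $V^2+W^2$, so $\mathcal L=\bar\Psi(i\gamma^\mu\partial_\mu-1)\Psi+\mathcal V$ with

$$\mathcal V(V,W)=\frac{g_s|V|^{\kappa+1}+g_v(V^2+W^2)^{(\kappa+1)/2}+g_p|W|^{\kappa+1}}{\kappa+1}.$$

The equation of motion is

$$i\partial_t\Psi=(H_0-A)\Psi,\qquad H_0=\xi\partial_x+\sigma_3,\qquad A=\mathcal V_V\,\sigma_3+\mathcal V_W\,\sigma_1 .$$

Throughout we assume

$$\kappa>1,\qquad g_s\ge0\ge g_p,\qquad g_s+g_v>0. \tag{1}$$

### B. First order

Let $\Psi=(\Phi+\Phi_1)e^{-i\omega t}$, with $\Phi=(u,v)^T$ a real soliton. Normal modes $(\mathrm{Re}\,\Phi_1,\mathrm{Im}\,\Phi_1)=(X,-iY)e^{\lambda t}$, with $\lambda=-i\nu$, obey

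$$L_+X=\nu Y,\qquad L_-Y=\nu X,\qquad L_\pm=\xi\partial_x+B_\pm , \tag{2}$$

$$B_-=\sigma_3-\omega-A,\qquad B_+=B_--2M,\qquad M=(\sigma_3\Phi,\sigma_1\Phi)\,\mathcal V''\,(\sigma_3\Phi,\sigma_1\Phi)^T .$$

Here $\mathcal V''$ is the Hessian in $(V,W)$. These are the operators $L_\pm$ of Ref. [8]. The wave is linearly unstable if Eq. (2) has a square-integrable solution with $\mathrm{Re}\,\lambda=\mathrm{Im}\,\nu>0$.

## III. Soliton Solutions

### A. Domain of existence

Write $\Phi=\sqrt\rho\,(\cos\theta,\sin\theta)^T$, $c=\cos2\theta$ and $\beta=\sqrt{1-\omega^2}$. The solution of Ref. [8] is

$$\tan\theta=\sqrt{\frac{1-\omega}{1+\omega}}\tanh\kappa\beta x,\qquad h\equiv c-\omega=\frac{\beta^2}{\omega+\cosh2\kappa\beta x},\qquad \rho^\kappa=\frac{(\kappa+1)h}{D(c)}, \tag{3}$$

$$D(c)=g_v+g_sc^{\kappa+1}+g_p(1-c^2)^{(\kappa+1)/2}.$$

Under (1), $D$ is nondecreasing on $[0,1]$ and $D(1)>0$. If

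$$g_v+g_p<0, \tag{4}$$

then $D$ has a single, simple zero $\omega_e\in(0,1)$, and the waves exist for $\omega_e<\omega<1$. We assume (4) everywhere except in Sec. V E, and write $\omega_e=\cos2\theta_e$, $\beta_e=\sin2\theta_e$.

### B. Multi-hump structure

Take $g_s=0$. As $|x|$ increases, $c$ falls from $1$ to $\omega$. The derivative $d\rho/dc$ has the sign of $\mathcal N=D-(c-\omega)D'$, which is positive at $c=\omega$ and at $c=1$. Moreover $\mathcal N'=-(c-\omega)D''$, and $D''$ has the sign of $1-\kappa c^2$.

Put $c_0=\kappa^{-1/2}$. The wave has three humps if $\omega<c_0$ and $\mathcal N(c_0)<0$, and one hump otherwise. Three-hump waves therefore exist exactly when $\kappa\omega_e^2<1$, and they fill the interval

$$\omega_e<\omega<c_0-D(c_0)/D'(c_0). \tag{5}$$

This interval is nonempty because $D$ is strictly convex on $[\omega_e,c_0]$.

### C. Plateau limit

Return to general couplings and define

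$$\delta=\omega-\omega_e,\qquad a=2\kappa\beta_e,\qquad \ell=\frac1a\ln\frac{2\beta_e^2}{\delta}. \tag{6}$$

Write $D(c)=(c-\omega_e)d(c)$, where $d$ is positive and Lipschitz on $[\omega_e,1]$ and analytic near $\omega_e$. Then

$$\rho^\kappa=\frac{\kappa+1}{d(c)}\,\frac{h}{h+\delta}.$$

As $\delta\to0$, a plateau of length $\ell$ forms on each side of the origin, with $\theta=\pm\theta_e$ and $\rho^\kappa=\rho_*^\kappa\equiv(\kappa+1)/D'(\omega_e)$. For $x>0$ it joins two limiting profiles, both taken at $\omega=\omega_e$:

- the *core* $K$, with $\theta$ as in Eq. (3) and $\rho^\kappa=(\kappa+1)/d(c)$;
- the *front* $F$, with $\theta=\theta_e$ and $\rho^\kappa=\rho_*^\kappa/(1+e^{ay})$, where $y=x-\ell$.

The errors follow from Eq. (3). Changing $\omega_e$ to $\omega$ changes $\theta$ by $O(\delta)$, uniformly in $x$. For $x\le\ell/2$ we have $h/(h+\delta)=1+O(\delta^{1/2})$. For $x\ge\ell/2$ we have $\theta=\theta_e+O(\delta^{1/2})$. On $[\ell/2,2\ell]$,

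$$\frac{h}{h+\delta}=\frac{1+O(\delta\ell)}{1+e^{ay}},$$

and for $x\ge2\ell$ both $h/(h+\delta)$ and $(1+e^{ay})^{-1}$ are $O(e^{-ay/2})$.

Each of $A$ and $M$ is $\rho^\kappa$ times a Hölder continuous matrix function of $\theta$. Hence there is a $\tau>0$ such that

$$\begin{aligned}(A,M)&=(A,M)^K+O(\delta^\tau), && 0\le x\le\ell/2,\\ (A,M)&=(A,M)^F+O(\delta^\tau e^{-\tau\max(y,0)}), && x\ge\ell/2.\end{aligned} \tag{7}$$

## IV. Soliton Charge and Energy

Put $\epsilon=\sqrt{(1-\omega)/2}$ and $\sin\theta=\epsilon t$. Since $\theta'=\kappa h$ and $h=2\epsilon^2(1-t^2)$, the charge is

$$Q=\int\rho\,dx=C_\kappa\,\epsilon^{2/\kappa-1}\int_0^1(1-t^2)^{1/\kappa-1}\,\Upsilon(\epsilon t)\,dt,\qquad \Upsilon(r)=\frac{D(1-2r^2)^{-1/\kappa}}{\sqrt{1-r^2}},$$

with $C_\kappa>0$. The function $\Upsilon$ has positive derivative for $r>0$. Thus $dQ/d\omega<0$ on the whole branch when $\kappa\le2$.

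For any $\kappa$,

$$\frac{d\ln Q}{d\ln\epsilon}=\frac2\kappa-1+\Big\langle\frac{r\Upsilon'(r)}{\Upsilon(r)}\Big\rangle_{r=\epsilon t},$$

where the average is weighted by the integrand. As $\delta\to0$ the integrand increases to a function of order $(1-t)^{-1}$. The weight therefore concentrates at $t=1$, where $r\Upsilon'/\Upsilon\to\infty$. So $dQ/d\omega<0$ near $\omega_e$ for every $\kappa>1$.

The energy density of Ref. [8] equals $\rho(\omega+\kappa h)$, so $E>\omega Q>0$. All the unstable waves found below thus have positive energy and satisfy the VK condition.

## V. Linear stability analysis

### A. Bogoliubov-de Gennes eigenvalue problem

With $Z=(X,Y)$, Eq. (2) reads

$$Z'=\mathcal AZ,\qquad \mathcal A=\begin{pmatrix}\xi B_+&-\nu\xi\\-\nu\xi&\xi B_-\end{pmatrix}. \tag{8}$$

The matrix $\Sigma=\mathrm{diag}(1,1,-1,-1)$ satisfies $\Sigma\mathcal A(\nu)\Sigma=\mathcal A(-\nu)$. Since $\Phi(-x)=\sigma_3\Phi(x)$, the problem splits into two parity classes on $x\ge0$. The even class has $X_2=Y_2=0$ at the origin and the odd class has $X_1=Y_1=0$. In each class the eigenvalues are symmetric under $\nu\to-\nu$ and $\nu\to\bar\nu$.

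For a square-integrable solution on the line, or on the half-line in either class, integration by parts gives

$$\nu(\|X\|^2+\|Y\|^2)=2\,\mathrm{Re}\langle X,L_-Y\rangle-2\langle Y,MX\rangle .$$

Therefore

$$|\mathrm{Im}\,\nu|\le\sup|M|. \tag{9}$$

This bound also holds for the core and front problems.

For $\nu$ nonreal, or real with $|\nu|<1-\omega$, the free equation has the decaying solutions $(n_\pm,\pm n_\pm)e^{-\varkappa_\pm y}$, where

$$\varkappa_\pm=\sqrt{1-(\omega\pm\nu)^2},\quad \mathrm{Re}\,\varkappa_\pm>0,\qquad n_\pm=(1+\omega\pm\nu,\ \varkappa_\pm).$$

Let $\mathsf w(x)\in\Lambda^2\mathbb C^4$ be the solution of the equation induced by (8) that is asymptotic to their wedge product. It represents the plane of decaying solutions. After the exponential is factored out, $\mathsf w$ solves a Volterra equation from $+\infty$ with a bounded free kernel, so it is analytic in $\nu$.

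Let $\mathsf e_j$, $j=1,2$, be the coordinate bivectors of the two parity planes. The eigenvalues in class $j$ are the zeros of the Evans function [19]

$$\mathcal E_j(\nu)=\mathsf e_j\wedge\mathsf w(0).$$

### B. Spectrum of the plateau

The matrix $B_+$ is half the Hessian, with respect to $\Phi\in\mathbb R^2$, of

$$\mathcal H=\rho(c-\omega)-\frac{\rho^{\kappa+1}D(c)}{\kappa+1}.$$

The plateau is a critical point of $\mathcal H$, at which $\mathcal H_{\rho\rho}=0$, $\mathcal H_{\rho c}=-\kappa$ and $\mathcal H_{cc}=-\rho_*D''/D'$.

Rotate the first axis onto $\Phi$, which leaves $\xi$ unchanged. Then $d\rho=2\sqrt{\rho_*}X_1$ and $dc=-2\beta_eX_2/\sqrt{\rho_*}$. Also, $\sigma_3-A$ is symmetric and traceless, and has eigenvalue $\omega_e$ on $\Phi$. In this frame

$$B_+=\begin{pmatrix}0&a\\a&-b/2\omega_e\end{pmatrix},\qquad B_-=\begin{pmatrix}0&0\\0&-2\omega_e\end{pmatrix},\qquad b=4\omega_e\beta_e^2\,\frac{D''(\omega_e)}{D'(\omega_e)}. \tag{10}$$

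The resulting constant matrix $\mathcal A_*$ has the characteristic equation

$$(\mu^2+\nu^2)^2-a^2\mu^2-b\nu^2=0. \tag{11}$$

With $\mathsf q=\mu^2+a\mu+\nu^2$, an eigenvector is

$$v_\mu(\nu)=\big(-\mu\mathsf q,\ 2\omega_e\nu^2,\ 2\omega_e\nu(\mu+a),\ -\nu\mathsf q\big),\qquad v_\mu(-\nu)=\Sigma v_\mu(\nu).$$

Differentiating $D$ gives

$$b=4\big[f_s\kappa\beta_e^2+(1-f_s)(1-\kappa\omega_e^2)\big],\qquad f_s=\frac{g_s\omega_e^{\kappa-1}}{g_s\omega_e^{\kappa-1}+|g_p|\beta_e^{\kappa-1}}\in[0,1].$$

Consequently

$$\Lambda^2\equiv\frac{a^2-b}{4}=(\kappa-1)(1+\kappa\beta_e^2-f_s)>0. \tag{12}$$

Let $\mathcal C$ be the set of $\nu$ with $\mathrm{Im}\,\nu>0$ for which (11) has a root $\mu=ik$ with $k>0$. On $\mathcal C$,

$$\nu^2=k^2+\frac b2\pm\sqrt{\frac{b^2}4-4\Lambda^2k^2}. \tag{13}$$

For $k>|b|/4\Lambda$ the square root is imaginary and $|\nu|^2=k\sqrt{k^2+a^2}$. Hence

$$(\mathrm{Im}\,\nu)^2=\tfrac12\big(k\sqrt{k^2+a^2}-k^2\big)-\tfrac b4\ \longrightarrow\ \Lambda^2\qquad(k\to\infty). \tag{14}$$

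If $b<0$, then $\mathcal C$ also contains the segment $\nu=i\lambda$, $0<\lambda<\sqrt{-b}$.

For $0<\kappa\le1$ the same formulas give $b\ge a^2$, and all frequencies (13) are real. The plateau is thus modulationally unstable exactly when $\kappa>1$.

### C. Reflection at the core and the front

An unstable plateau does not by itself make the soliton unstable, because amplified waves might leave it without being reflected. We now exclude this, assuming $b\ne0$.

Let $\mathcal U$ be the union of the four open quadrants, a small disc about $0$ and, if $b<0$, the segment $\{i\lambda:|\lambda|<\sqrt{-b}\}$. This domain is star-shaped, invariant under $\nu\to-\nu$, and contains $\mathcal C$. On it the roots of (11) are $\pm\mu_1$ and $\pm\mu_2$, where

$$\mu_2^2=\frac{a^2}2-\nu^2+\sqrt{\frac{a^4}4-4\Lambda^2\nu^2},\qquad \mu_1=\frac{\nu\sqrt{\nu^2-b}}{\mu_2}.$$

The first square root is principal, and the second is a fixed analytic branch.

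If $\nu^2$ is nonreal, $\mathrm{Im}\,\mu_2^2$ has the sign opposite to $\mathrm{Im}\,\nu^2$. At the other points of $\mathcal U$, $\mu_2^2>0$. We may therefore take $\mathrm{Re}\,\mu_2>0$ throughout. Then $\mu_2$ is even and $\mu_1$ is odd in $\nu$, and the four roots are distinct for $\nu\ne0$. In the upper half of $\mathcal U$, the curve $\mathcal C$ is the set $\mathrm{Re}\,\mu_1=0$.

Near the plateau, the core coefficients are analytic in $e^{-ax}$ and the front coefficients are analytic in $e^{ay}$. Each root $\mu$ thus gives Frobenius solutions

$$Z^K_\mu=e^{\mu x}\Big(v_\mu+\sum_{n\ge1}v^K_ne^{-nax}\Big),\qquad Z^F_\mu=e^{\mu y}\Big(v_\mu+\sum_{n\ge1}v^F_ne^{nay}\Big), \tag{15}$$

which we continue away from the plateau by the differential equation.

The recursions require the inverse of $\mu\mp na-\mathcal A_*$. This inverse is $O(1/n)$ for large $n$, locally uniformly in $\nu$, and it fails to exist only where two roots differ by $na$. No difference of roots is constant, since $\mu_1$ is odd and nonzero while $\mu_2$ is even and unbounded. The solutions (15) are therefore meromorphic on $\mathcal U$.

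Let $\mathsf w^F$ be the decaying bivector of the front problem. Expand it over pairs of roots:

$$\mathsf w^F=\sum\gamma_{\mu\mu'}\,Z^F_\mu\wedge Z^F_{\mu'}.$$

Define

$$\gamma^\pm=\gamma_{-\mu_2,\mp\mu_1},\qquad \alpha_j^\pm=\mathsf e_j\wedge Z^K_{-\mu_2}(0)\wedge Z^K_{\mp\mu_1}(0),\qquad N_j^\pm=\alpha_j^\pm\gamma^\pm .$$

We claim that neither $N_j^+$ nor $N_j^-$ vanishes identically.

Choose $\nu\in\mathcal U\setminus\mathcal C$, not a pole, with $\mathrm{Im}\,\nu$ larger than the bound (9) for both the core and the front. Fix the sign for which $\mathrm{Re}(\pm\mu_1)>0$. If $\alpha_j^\pm$ vanished, the core problem would have a decaying solution in class $j$. If $\gamma^\pm$ vanished, then $\mathsf w^F\wedge Z^F_{\mu_2}\wedge Z^F_{\pm\mu_1}=0$, and the front problem would have a solution decaying at both ends. Both contradict (9). So one of $N_j^\pm$ is not identically zero.

The other is obtained by symmetry. For a fixed value of $\mu$, the solutions (15) obey $Z_\mu(-\nu)=\Sigma Z_\mu(\nu)$. Also $\mathsf w^F(-\nu)=-\Sigma\mathsf w^F(\nu)$, $\Sigma\mathsf e_j=-\mathsf e_j$ and $\det\Sigma=1$. Since $\mu_1$ is odd and $\mu_2$ is even,

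$$\alpha_j^+(-\nu)=-\alpha_j^-(\nu),\qquad \gamma^+(-\nu)=-\gamma^-(\nu),\qquad N_j^+(-\nu)=N_j^-(\nu).$$

This proves the claim. Because $\mathcal U$ is connected through the spectral gap at $\nu=0$, both functions have only isolated zeros in all of $\mathcal U$.

Let $\mathcal X\subset\mathcal U$ be the discrete set consisting of $0$, the poles of (15), and the zeros of $N_j^\pm$ and of $d\mu_1/d\nu$.

### D. Eigenvalues near the existence boundary

Fix a compact subset of $\mathcal U\setminus\mathcal X$ and put $\mu_*=\mathrm{Re}\,\mu_2+|\mathrm{Re}\,\mu_1|$. Below, $\eta>0$ is a constant that depends on this set but not on $\delta$.

The matrix $\mathcal A_*$ is diagonalizable, and $\int_0^\ell|\mathcal A-\mathcal A_*|\,dx$ is bounded as $\delta\to0$. By Gronwall's inequality, the propagator on bivectors satisfies

$$|T(x,x')|\le Ce^{\mu_*(x'-x)},\qquad 0\le x\le x'\le\ell .$$

The same bound holds for the core and front propagators. By (7) and the Volterra equation, $\mathsf w(\ell)=\mathsf w^F(0)+O(e^{-\eta\ell})$. Duhamel's formula and (7) then give

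$$\mathsf w(0)=T^K(0,\ell/2)\,\mathsf w^F(-\ell/2)+O(e^{(\mu_*-\eta)\ell}).$$

At the middle of the plateau, the series (15) match:

$$\mathsf w^F(-\ell/2)=\sum\gamma_{\mu\mu'}\,e^{-(\mu+\mu')\ell}\,(Z^K_\mu\wedge Z^K_{\mu'})(\ell/2)+O(e^{(\mu_*-a)\ell/2}).$$

Apply $T^K(0,\ell/2)$ and wedge with $\mathsf e_j$. All pairs other than $(-\mu_2,\mp\mu_1)$ contribute $O(e^{(\mu_*-\mathrm{Re}\,\mu_2)\ell})$. After decreasing $\eta$ we obtain

$$e^{-\mu_2\ell}\mathcal E_j=N_j^+e^{\mu_1\ell}+N_j^-e^{-\mu_1\ell}+O\big(e^{(|\mathrm{Re}\,\mu_1|-\eta)\ell}\big). \tag{16}$$

Near a point where $\mathrm{Re}\,\mu_1\neq0$, one term dominates, and there are no zeros for large $\ell$.

Near a point of $\mathcal C\setminus\mathcal X$, use $\zeta=\mu_1$ as coordinate on a small disc where $|\mathrm{Re}\,\zeta|\le\eta/4$. The equation $\mathcal E_j=0$ becomes

$$e^{2\zeta\ell}=-N_j^-/N_j^++O(e^{-\eta\ell/2})\equiv e^{\psi(\zeta)}.$$

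The function $\psi$ is analytic and bounded uniformly in $\ell$, and so is $\psi'$ on a smaller disc. The zeros are therefore the solutions of

$$\zeta=\frac{i\pi n}{\ell}+\frac{\psi(\zeta)}{2\ell},\qquad n\in\mathbb Z. \tag{17}$$

The right side is a contraction. There is exactly one zero for each $n$ with $i\pi n/\ell$ in the smaller disc, apart from $O(1)$ values at its boundary. A compact arc of $\mathcal C\setminus\mathcal X$ is covered by finitely many such discs.

Finally, suppose $b<0$ and the disc is centered on the imaginary $\nu$ axis. The symmetry $\nu\to-\bar\nu$ acts there as $\zeta\to-\bar\zeta$. By (17), distinct zeros have distinct imaginary parts. Each zero is therefore fixed by the symmetry, so its $\lambda$ is real. We have proved the following.

**Theorem 1.** *Assume (1), (4) and $D''(\omega_e)\ne0$, and let $\omega\downarrow\omega_e$.*

1. *Take a compact arc of $\mathcal C\setminus\mathcal X$ on which $k$ runs from $k_1$ to $k_2>k_1$. In each parity class, the number of distinct eigenvalues within $O(1/\ell)$ of the arc is*
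$$\frac{k_2-k_1}{2\pi\kappa\beta_e}\,\ln\frac1{\omega-\omega_e}+O(1).$$
2. *Every point of $\mathcal C$ is a limit of unstable eigenvalues. No other point of $\mathcal U\setminus\mathcal X$ with $\mathrm{Im}\,\nu>0$ is such a limit.*
3. *All waves with $\omega$ sufficiently close to $\omega_e$ are linearly unstable, although $dQ/d\omega<0$, and*
$$\liminf_{\omega\downarrow\omega_e}\ \sup\mathrm{Re}\,\lambda\ \ge\ \Lambda=\sqrt{(\kappa-1)(1+\kappa\beta_e^2-f_s)}.$$
4. *If $D''(\omega_e)<0$, the number of real unstable eigenvalues $\lambda$ also tends to infinity.*

### E. Nonrelativistic limit

Now let $1<\kappa<2$, $g_v\ge0$, $g_p<0$ and $\beta\to0$. Condition (4) is not needed. In this subsection $y=\beta x$, and a dot denotes $d/dy$.

Set $F=X+Y$, $G=X-Y$, $P=A+M$ and $\Omega_\pm=\omega\pm\nu$. Equation (2) becomes

$$(H_0-\Omega_+)F=PF+MG,\qquad (H_0-\Omega_-)G=PG+MF. \tag{18}$$

Let $\varpi=(1+|y|^{\kappa-2})e^{-2|y|}$, which is integrable. By (3), $\sin2\theta=\beta\sinh2\kappa y/(\omega+\cosh2\kappa y)$. Separating the PP term, we can write each of $M$ and $P$ in the form

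$$\beta^2\,\mathsf R(y)+\beta^{\kappa+1}|y|^{\kappa-1}\,\mathsf S(y). \tag{19}$$

Uniformly in $\beta$, the matrices $\mathsf R,\mathsf S$ and their first two derivatives are continuous and $O(e^{-2\kappa|y|})$. Their third derivatives are $O(\varpi)$, the singularity coming from $|\sin2\theta|^{\kappa+1}$ in $D$. From now on $\mathsf R$ and $\mathsf S$ refer to $M$. The only nonzero entry of $\mathsf S(0)$ is

$$\mathsf S_{22}(0)=\frac{\kappa^\kappa(\kappa+1)g_p}{2(g_s+g_v)}+O(\beta^2).$$

#### 1. The trapped mode

Put $\nu=\omega+\sqrt{1-\beta^2z^2}$ with $z$ bounded. Then $k\equiv\sqrt{\Omega_+^2-1}=\sqrt8+O(\beta^2)$. Writing $G=(-\beta p/(1-\Omega_-),\,q)^T$, the second equation of (18) is

$$\dot q=p+\beta^{-1}(PG+MF)_1,\qquad \dot p=z^2q+(1-\Omega_-)\beta^{-2}(PG+MF)_2. \tag{20}$$

In $P_{22}=-\mathcal V_V+\mathcal V_{VV}v^2-2\mathcal V_{VW}uv+\mathcal V_{WW}u^2$, the leading VV terms cancel. Thus $-2\beta^{-2}P_{22}=\Pi+O(\beta^2e^{-2|y|})$, where

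$$\Pi=\frac{\kappa+1}{g_s+g_v}\,\mathrm{sech}^2\kappa y\,\Big[g_s+\kappa|g_p|\beta^{\kappa-1}|\tanh\kappa y|^{\kappa-1}\Big].$$

On $y\ge0$, the system (20) is therefore $\dot q=p$, $\dot p=(z^2-\Pi)q$, up to terms of size $e^{-2y}O(\beta|q|+\beta|p|+|F|)$. In the equation for $\dot F$, the perturbation of the free system has coefficients $O(\beta e^{-2y})$.

Define $s\ge0$ by

$$s(s+1)=\frac{(\kappa+1)g_s}{\kappa^2(g_s+g_v)}, \tag{21}$$

so that $\kappa s\le1$, and take $|z-\kappa s|\le1/8$. The free propagator for $(F,q,p)$ is then $O(e^{5|y|/4})$. Volterra iteration from $+\infty$ converges in the norm $\sup e^{-y/4}|\cdot|$, uniformly in $\beta$.

This gives two solutions $Z^{(1)}$ and $Z^{(2)}$, analytic in $z$. They differ by $O(e^{-7y/4})$ from the free solutions

$$(0,\ e^{-zy},\ -ze^{-zy})\qquad\text{and}\qquad(\mathsf n\,e^{ikx},\ 0,\ 0),\qquad \mathsf n=\Big(\frac{ik}{\Omega_+-1},\,1\Big)^T .$$

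In the $F$ component the differences are $O(\beta e^{-7y/4})$. Hence the $(q,p)$ part of $Z^{(1)}$ is $(q_J,\dot q_J)+O(\beta e^{-7y/4})$, where $q_J\sim e^{-zy}$ is the Jost solution of $\ddot q=(z^2-\Pi)q$.

We impose odd parity, $F_1(0)=p(0)=0$, on $Z^{(1)}+\mathsf aZ^{(2)}$. The first condition fixes $\mathsf a=O(\beta)$. The second becomes the analytic equation

$$\dot q_J(0;z)+O(\beta)=0. \tag{22}$$

If $g_s>0$, the limiting Schrödinger problem has the even bound state $\mathrm{sech}^s\kappa y$ at $z=\kappa s$. By Hurwitz's theorem, Eq. (22) has a root $z\to\kappa s$.

If $g_s=0$, the first Born term gives

$$\dot q_J(0;z)=-z+\int_0^\infty\Pi\,dy+O(\beta^{\kappa-1}|z|+\beta^{2\kappa-2}).$$

Since $\beta=o(\beta^{\kappa-1})$, Rouché's theorem gives a root $z\sim(\kappa+1)|g_p|\beta^{\kappa-1}/(\kappa g_v)$.

In both cases $\mathrm{Re}\,z>0$ and $q(0)$ has a nonzero limit. Extend the solution to the line by parity. Then $G$ decays, $F$ is outgoing, and

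$$\frac{|q(0)|^2}{\int_{\mathbb R}|G|^2dx}\sim J\equiv\begin{cases}\dfrac{\kappa\,\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s)}\,\beta,&g_s>0,\\[2ex]\dfrac{(\kappa+1)|g_p|}{\kappa g_v}\,\beta^\kappa,&g_s=0.\end{cases} \tag{23}$$

It remains to show that $\mathrm{Im}\,\nu>0$, so that $F$ decays too.

#### 2. The radiated amplitude

The vector $\chi=(-k\sin kx/(\Omega_+-1),\ \cos kx)^T$ solves the free equation. By (18), $(\chi^T\xi F)'=\chi^T(PF+MG)$. Integrating,

$$\mathsf a=\frac{i(\Omega_+-1)}{2k}\,I,\qquad I=\int_{\mathbb R}\chi^T(PF+MG)\,dx. \tag{24}$$

The functions $F$ and $\chi$ grow at most like $e^{C\beta|y|}$. We suppress this factor, which is absorbed by the decay of (19). Each integration by parts in $y$ against $\chi$ gains a factor $\beta$.

We have $F=O(\beta)$ and $\dot F,G,\dot G,\dot p=O(1)$. Hence the $y$ derivative of $PG+MF$ is $O(\beta^2\varpi)$. Differentiating (20) gives

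$$\ddot p=O(1+\varpi),\qquad \ddot G=(0,\dot p)^T+O\big(\beta(1+\varpi)\big). \tag{25}$$

We now estimate the three parts of $I$.

*(i) The regular part of $MG$.* By (25), the second derivative of $\mathsf RG$ is

$$\big[\ddot{\mathsf R}G+2\dot{\mathsf R}\dot G+\mathsf R\,(0,\dot p)^T\big]+O(\beta\varpi),$$

and the bracket has derivative $O(\varpi)$. Thus $\int\chi^T\mathsf RG\,dy=O(\beta^3)$, which contributes $O(\beta^4)$ to $I$.

*(ii) The term $PF$.* Write $F=F^\flat+F^\sharp$ with $F^\flat=(\sigma_3-\Omega_+)^{-1}MG$. One integration by parts shows that $PF^\flat$ contributes $O(\beta^4)$. The remainder is outgoing, so

$$F^\sharp=R_0\big(PF^\sharp+PF^\flat-\xi\,\partial_xF^\flat\big),$$

where the outgoing free resolvent $R_0$ is bounded from $L^1(dx)$ to $L^\infty$.

The first term can be absorbed on the left, since $\|P\|_{L^1(dx)}=O(\beta)$. The second is $O(\beta^3)$. The $\mathsf S$ part of $\partial_xF^\flat$ has $L^1(dx)$ norm $O(\beta^{\kappa+1})$. The $\mathsf R$ part has an $x$ derivative of $L^1(dx)$ norm $O(\beta^3)$, and so gives $O(\beta^3)$ after one integration by parts in the kernel of $R_0$. Hence $F^\sharp=O(\beta^{\kappa+1})$, and $PF^\sharp$ contributes $O(\beta^{\kappa+2})$.

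*(iii) The singular part of $MG$.* The function

$$|y|^{\kappa-1}\big[\mathsf SG-\mathsf S(0)G(0)e^{-|y|}\big]$$

has two integrable derivatives, so it contributes $O(\beta^{\kappa+2})$. What is left is

$$\beta^\kappa\,\mathsf S_{22}(0)\,q(0)\int_{\mathbb R}|y|^{\kappa-1}e^{-|y|}\cos\frac{ky}\beta\,dy .$$

The integral equals $\Gamma(\kappa)\sum_\pm(1\pm ik/\beta)^{-\kappa}\sim2\Gamma(\kappa)\cos(\pi\kappa/2)(\beta/k)^\kappa$.

Because $2\kappa<\kappa+2<4$, this last term dominates:

$$I\sim\mathcal K\,\beta^{2\kappa}q(0),\qquad \mathcal K=\frac{\kappa^\kappa(\kappa+1)\,\Gamma(\kappa)\cos(\pi\kappa/2)}{8^{\kappa/2}}\,\frac{g_p}{g_s+g_v}\ne0. \tag{26}$$

#### 3. The growth rate

Since $P$ and $M$ are real and symmetric, Eq. (18) gives

$$(F^\dagger\xi F+G^\dagger\xi G)'=2i\,\mathrm{Im}\,\nu\,(|F|^2-|G|^2).$$

The free wave $F_0=\mathsf a\,\mathsf n\,e^{ikx}$ obeys the same identity with $G=0$. Subtract the two identities and integrate over $x>0$. The flux of $(F,G)$ vanishes at the origin by parity, so

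$$|\mathsf a|^2\,\mathsf n^\dagger\xi\,\mathsf n=2i\,\mathrm{Im}\,\nu\int_0^\infty\big(|F|^2-|F_0|^2-|G|^2\big)dx .$$

Here $\mathsf n^\dagger\xi\,\mathsf n\to-i\sqrt8$. The integral of $|F|^2-|F_0|^2$ is $O(\beta)$, which is negligible next to $\int|G|^2dx$ by (23). Using (24),

$$\mathrm{Im}\,\nu\sim\frac{|I|^2}{\sqrt8\int_{\mathbb R}|G|^2dx}>0 .$$

Then $\mathrm{Im}\,k>0$, so $F$ decays and $\nu$ is an eigenvalue. With (23) and (26) this proves our second result.

**Theorem 2.** *Let $1<\kappa<2$, $g_s,g_v\ge0$, $g_s+g_v>0$ and $g_p<0$. Every wave with $\omega$ sufficiently close to $1$ is linearly unstable, although $dQ/d\omega<0$. It has a quartet of eigenvalues $\pm\lambda,\pm\bar\lambda$ with*

$$|\mathrm{Im}\,\lambda|=2+O(\beta^2),\qquad \mathrm{Re}\,\lambda=(1+o(1))\,\frac{\mathcal K^2}{\sqrt8}\,\beta^{4\kappa}J,$$

*where $J$ and $\mathcal K$ are given by (23) and (26).*

As a check, setting $g_v=g_p=0$ in these formulas gives $\kappa s=1$ and $\mathcal K=0$. This reproduces the neutral eigenvalue $\nu=2\omega$ of the Soler model [7].

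### F. Specialization to SS-PP

For $g_v=0$, condition (4) holds for every $g_p<0$. We have $\omega_e^{-2}=1+(g_s/|g_p|)^{2/(\kappa+1)}$ and $f_s=\beta_e^2$, so

$$b=4\big[\kappa-(2\kappa-1)\omega_e^2\big],\qquad \Lambda^2=(\kappa-1)(\omega_e^2+\kappa\beta_e^2).$$

For $\omega_e^2>\kappa/(2\kappa-1)$, waves with $dQ/d\omega<0$ and $E>0$ carry arbitrarily many real unstable eigenvalues. The equivalence between real instability and $dQ/d\omega>0$ observed in Refs. [10, 11] therefore does not extend to this model. By Theorem 2, for $1<\kappa<2$ an arbitrarily weak repulsive PP term also destroys the small-amplitude stability of the Soler model, with a growth rate of order $\beta^{4\kappa+1}$.

The SS-PP family of Ref. [8] has $\kappa=3$, $g_s=1$ and $g_p=-1/0.95$. The formulas above give $\omega_e\approx0.712$, $b>0$ and $\Lambda\approx1.99$. For comparison, the VK growth rates reported there for this family are about $0.1$.

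The generalized ABS model [13] has $g_p=0$ and $-g_s<g_v<0$ instead. There $b=4\kappa\beta_e^2>0$, so Theorem 1 holds for all $\kappa>1$ and all couplings, with $\Lambda=\beta_e\sqrt{\kappa(\kappa-1)}$.

### G. Specialization to VV-PP

For $g_s=0$ and $|g_p|>g_v$, we have $\beta_e^{\kappa+1}=g_v/|g_p|$ and

$$b=4(1-\kappa\omega_e^2),\qquad \Lambda^2=(\kappa-1)(1+\kappa\beta_e^2).$$

By Sec. III B, three-hump waves exist exactly when $b>0$, and their interval (5) extends down to $\omega_e$. Theorem 1 therefore applies to all these three-hump branches without exception. Each contains an interval of unstable three-hump waves.

The two families of Ref. [8] have $g_v=1$ and $g_p=-1/0.95$. Evaluating the closed forms gives:

| $\kappa$ | $\omega_e$ | $\Lambda$ | order of $\mathrm{Re}\,\lambda$ as $\omega\to1$ |
|---|---|---|---|
| $1.05$ | $0.221$ | $0.316$ | $\beta^{21/4}$ |
| $3/2$ | $0.201$ | $1.10$ | $\beta^{15/2}$ |

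(Reference [8] quotes $0.226$ for the first boundary.) Both families satisfy the VK condition at every frequency, and both are unstable near each end of $(\omega_e,1)$.

## VI. Conclusions

We have proved two instabilities of the SS+VV+PP solitary waves that the VK criterion does not detect. Near the existence boundary, for $\kappa>1$, the wave develops modulationally unstable plateaus, and reflection at their ends produces a diverging number of growing modes. Near $\omega=m$, for $1<\kappa<2$, the nonsmooth PP term couples a trapped negative-frequency mode to radiation and makes it grow. When both theorems apply, any stable waves are confined to a compact subinterval of the existence range.

The widths of the unstable intervals are not determined here. In particular, our results neither confirm nor contradict the numerical finding of stability at the single frequency $\omega=0.23$ in Ref. [8]. They do show that it cannot extend along either three-hump branch down to $\omega_e$. The hypersurface $D''(\omega_e)=0$ is not covered by Theorem 1, and $\kappa\ge2$ is not covered by Theorem 2.

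## References

1. M. Soler, Phys. Rev. D **1**, 2766 (1970).
2. W. Thirring, Ann. Phys. **3**, 91 (1958).
3. F. Cooper, A. Khare, B. Mihaila and A. Saxena, Phys. Rev. E **82**, 036604 (2010).
4. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
5. G. Berkolaiko, A. Comech and A. Sukhtayev, arXiv:1306.5150.
6. A. Comech, M. Guan and S. Gustafson, arXiv:1209.1146.
7. N. Boussaïd and A. Comech, arXiv:1705.05481.
8. J. F. Dawson and F. Cooper, arXiv:2611.38248.
9. A. Khare, F. Cooper, J. F. Dawson and A. Saxena, arXiv:2610.41084.
10. L. A. Jacobs, A. Khare and F. Cooper, arXiv:2612.03044.
11. L. A. Jacobs and A. Khare, arXiv:2612.05639.
12. N. V. Alexeeva, I. V. Barashenkov and A. Saxena, Ann. Phys. **403**, 198 (2019).
13. A. Khare, F. Cooper, J. F. Dawson and A. Saxena, arXiv:2504.13299.
14. B. Sandstede and A. Scheel, Physica D **145**, 233 (2000); Nonlinearity **13**, 1465 (2000).
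15. S. Nii, Physica D **142**, 70 (2000).
16. S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).
17. D. E. Pelinovsky, A. A. Sukhorukov and Yu. S. Kivshar, arXiv:nlin/0405019.
18. N. Boussaïd, C. Cacciapuoti, R. Carlone, A. Comech, D. Noja and A. Posilicano, arXiv:2006.03345.
19. J. Alexander, R. Gardner and C. Jones, J. Reine Angew. Math. **410**, 167 (1990); for the NLDE, G. Berkolaiko and A. Comech, arXiv:0910.0917.
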